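# Independence and Conditioning for Free: From Credits to Distributional Separation Logic

Claude

*Autonomous unpublished manuscript*

## Abstract

Separation logics for probabilistic programs fall into two families. *Lifting-based* logics, such as Eris, keep ordinary assertions about states and account for probability with credits. *Distributional* logics, such as Lilac, Bluebell and Amaryllis, make assertions about whole distributions and have connectives for independence and conditioning. The first family reaches richer languages and quantitative bounds, while the second has richer modularity principles. Combining them is the long-term goal set by the designers of Amaryllis.

We show that the second family can be constructed from the first. Our construction, **Freesia**, takes any affine separation logic with additive credits as a black box. It returns a distributional logic that validates the proof rules of Amaryllis and inherits the language, ghost state and adequacy theorem of its host. It also has rules that combine the two styles, including one that buys exact independence at the price of a total variation distance. A duality theorem identifies its triples with families of host triples, which gives conservativity and relative completeness. For a higher-order heap language with a randomized adversarial allocator, we characterize the provable distributional error bounds exactly.

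## 1 Introduction

Lohse et al. [18] divide probabilistic program logics into *lifting-based* logics (LPLs) and *distributional* logics (DPLs). LPLs built on Iris [13] handle higher-order state, unbounded recursion and concurrency, and they prove error bounds [1, 16] and expected costs [11]. Their assertions describe single states, so they have no connective for independence or conditioning. DPLs [2, 5, 14, 26] have both connectives, but each needs a model of its own. Amaryllis [18] is the first to support dynamic allocation. It covers terminating programs and finite distributions, and it has no credits.

The authors of Amaryllis aim for one logic with the strengths of both families. Among their open directions are error credits, couplings, almost-sure termination, countable support and probabilistic allocators.

We obtain all of these from one theorem: *a logic with credits already determines a distributional logic.* No new model of the programming language is needed.

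**Contributions.** A *host* is an affine separation logic with additive credits and the usual laws for updates and weakest preconditions (Definition 4.1). For every host we construct a logic Freesia and prove the following.

1. **Distributional reasoning.** Freesia validates the structural rules of Amaryllis, and its rules for primitives follow from those of the host. Every monotone modality of the host lifts to one that commutes with conditioning (Theorems 5.1 and 5.2, Corollary 5.3).
2. **Quantitative reasoning.** Credit can be spread over the values of a variable that was sampled earlier, and pooled again. With error credits, it can also be spent to change the distribution of a variable (Theorems 5.1 and 5.4).
3. **Duality.** A triple between precise distributional assertions is equivalent to an explicit family of host triples. Hence Freesia is conservative over its host, and its rules are complete for such triples relative to the host. The sampling axioms of Amaryllis and Eris are equivalent up to arbitrarily small credit (Theorem 5.5).
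4. **Adequacy and exactness.** Adequacy transfers from the host (Theorem 5.6). For a concrete host for the language of Amaryllis, the valid triples between precise heap assertions are exactly the operationally true ones (Theorem 5.7).
5. **Couplings.** Two copies of the construction give a relational logic in the style of Bluebell, with dynamic allocation and error bounds (Theorem 5.8).

**Non-goals, limitations, and future work.** Distributions are discrete, and the proofs are not mechanized. Invariants hold host propositions, so they cannot contain distributional assertions. Concurrency enters through host specifications; we give no rule for composing two distributional triples in parallel. Finally, we validate the *rules* of Amaryllis, not every entailment of its model. Section 2.2 shows that some such difference is unavoidable.

## 2 Key Ideas

### 2.1 State-of-the-Art Reasoning in LPLs and DPLs

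Eris has a proposition $\mathsf{cr}\,a$ that permits failure with probability $a$. Credits add under $*$, and $\mathsf{cr}\,1\vdash\mathsf{False}$. A primitive $e$ that samples from $\nu$ satisfies, for every nonnegative $f$,

$$\mathsf{cr}(\mathbb E_\nu f)\vdash \mathsf{wp}\ e\ \{v.\ v\in\operatorname{supp}\nu * \mathsf{cr}\,f(v)\}.\tag{sample-exp}$$

We call $f$ a *bet*: one pays its mean and receives its value at the outcome.

A DPL instead gives $e$ the postcondition $V\sim\nu$. Separating conjunction expresses independence. The modality $\mathsf C_{x\sim\mu}P_x$ says that $P_x$ holds conditionally on a value $x$ distributed as $\mu$. Proofs are modular because weakest preconditions commute with both $*$ and $\mathsf C$.

### 2.2 The Challenge of Harmonizing Credits with Conditioning

In a combined logic, owning $V\sim\nu$ should let us bet on $V$ after it has been sampled. The two direct ways of arranging this are unsound.

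*Ownership cannot be a host predicate.* Suppose that a fair coin flip had a postcondition $\Phi(v)$ with $\Phi(v)*\mathsf{cr}(\mathbb E f)\vdash\mathsf{cr}\,f(v)$ for all $v$ and $f$. Taking $f$ to be the indicator of $v$ gives $\Phi(v)*\mathsf{cr}\,\frac12\vdash\mathsf{False}$. Adequacy would then say that the flip terminates with probability at most $\frac12$.

*Credits cannot simply be added to a DPL.* Amaryllis has a rule c-false: if one branch of a conditioning is false, so is the whole. Sample a bit that is $1$ with probability $\varepsilon$, and move credit $\varepsilon$ into that branch, where it becomes credit $1$. The branch is false, so the whole is false. Thus any positive credit proves every postcondition.

### 2.3 Ownership as the Right to Bet

Freesia is a layer above the host. Its resources are *distributions over host predicates*, together with a budget. Composition takes the product distribution, and conditioning takes a mixture.

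A program *steps* from a resource $r$ to a resource $r'$ if every bet on $r'$ can be funded by a bet on $r$ of no greater mean, apart from budget spent. The funding must be proved in the host.

This avoids the first problem. A Freesia proof is a recipe for pulling bets backwards through the program. A bet that appears to be placed after sampling is, in the resulting host proof, placed in advance.

The two modularity principles now have short explanations. A bet on a product is a bet on the first factor for each outcome of the second, which gives the frame rule. A bet on a mixture is one bet per branch, which gives commutation with conditioning.

For the second problem, we distinguish the empty assertion $\bot$ from the embedded host proposition $\lceil\mathsf{False}\rceil$. The rule c-false holds for $\bot$, whereas a full unit of credit yields only $\lceil\mathsf{False}\rceil$.

### 2.4 Random Variables and Allocation

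We separate *outcomes*, which carry probabilities, from *scenarios*, which are valuations of the random variables in scope. Each outcome carries a host predicate on scenarios. A fresh location is a variable that this predicate constrains without assigning it a distribution. Heap disjointness is therefore required only within each outcome, as in Amaryllis.

## 3 The Freesia Model

### 3.1 Preliminaries

All distributions have countable support, and expectations of $[0,\infty]$-valued functions are sums over the support. We write $m_*\mu$ for the image of $\mu$ under a map $m$. We write $\mu\ltimes\kappa$ for the law of $(x,y)$ when $x\sim\mu$ and $y\sim\kappa(x)$.

The total variation distance is $\mathrm{TV}(\mu,\nu)=\sup_U(\mu(U)-\nu(U))$. For $[0,1]$-valued $G$ we have $\mathbb E_\mu G\le\mathbb E_\nu G+\mathrm{TV}(\mu,\nu)$.

We use the following case of Strassen's theorem [23, Theorem 11]. Let $d$ and $\nu$ be distributions on $Z$ and $Y$, and let $M\subseteq Z\times Y$. They have a coupling $\gamma$ with $\gamma(M)\ge1-\varepsilon$ if and only if $d(W)\le\nu(M[W])+\varepsilon$ for all $W\subseteq Z$.

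Index sets are drawn from a fixed universe, and we use classical logic with choice.

**Definition 3.1.** A *credit logic* is a preorder $(\mathbb L,\vdash)$ with the following structure.

- **(H1)** It has meets $\forall$ and joins $\exists$, and a commutative monoid $*$ whose unit is the top element $\mathsf{True}$. Both $\wedge$ and $*$ distribute over joins.
- **(H2)** It has elements $\mathsf{cr}\,a$ for $a\in[0,\infty]$, with $\mathsf{cr}(a+b)\dashv\vdash\mathsf{cr}\,a*\mathsf{cr}\,b$ and $\mathsf{cr}\,\infty\dashv\vdash\mathsf{False}$.
- **(H3)** It has a class of *persistent* elements, closed under meets and joins, such that $R\wedge F\vdash R*F$ for persistent $R$.

The class $\{\mathsf{True},\mathsf{False}\}$ always satisfies (H3). By (H1) and (H2), $\mathsf{cr}\,a\vdash\mathsf{cr}\,b$ whenever $a\ge b$.

For a set $S$ of scenarios, let $\mathrm{Pred}(S)=\mathbb L^S$ with the pointwise structure. A map $u:S'\to S$ induces

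$$u^*R=R\circ u,\qquad(\exists_uR')(s)=\exists s'\in u^{-1}(s).\ R'(s').$$

We have $\exists_uR'\vdash R$ if and only if $R'\vdash u^*R$. By (H1), $\exists_u(R'*u^*R)\dashv\vdash(\exists_uR')*R$, and likewise for $\wedge$.

### 3.2 Our Resource Algebra

**Definition 3.2.** A *resource* over $S$ is a tuple $r=(\Omega,p,\alpha,a)$. Here $p$ is a distribution with full support on the countable set $\Omega$ of outcomes, $\alpha_\omega\in\mathrm{Pred}(S)$ for each $\omega\in\Omega$, and $a\in[0,\infty]$ is the *budget*.

We write $r\succeq r'$ if $a\ge a'$ and some coupling $\gamma$ of $p$ and $p'$ satisfies $\alpha_\omega\vdash\alpha'_{\omega'}$ whenever $\gamma(\omega,\omega')>0$. The induced equivalence is $\simeq$.

We use the following operations.

- $\langle R\rangle$ has one outcome, predicate $R$ and budget $0$.
- $[a]$ has one outcome, predicate $\mathsf{True}$ and budget $a$.
- $r\cdot r'$ has distribution $p\otimes p'$, predicates $\alpha_\omega*\alpha'_{\omega'}$ and budget $a+a'$.
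- $\bigoplus_{x\sim\mu}r_x$ has outcomes $(x,\omega)$ with $x\in\operatorname{supp}\mu$ and $\omega\in\Omega_x$. Such an outcome has probability $\mu(x)p_x(\omega)$ and carries the predicate of $\omega$ in $r_x$. The budget is $\sum_x\mu(x)a_x$.
- $u^*r$ and $\exists_ur$ apply $u^*$ and $\exists_u$ to every predicate.

**Lemma 3.3.** *The relation $\succeq$ is a preorder, and the operations on resources are monotone. Moreover:*

1. *Up to $\simeq$, composition is a commutative monoid, and its unit $\langle\mathsf{True}\rangle$ is least.*
2. *A Dirac mixture is its only branch, and*
$$\bigoplus_{x\sim\mu}\bigoplus_{y\sim\kappa(x)}r_{xy}\simeq\bigoplus_{(x,y)\sim\mu\ltimes\kappa}r_{xy},\qquad \bigoplus_{x\sim\mu}r_{m(x)}\simeq\bigoplus_{y\sim m_*\mu}r_y.$$
3. *$q\cdot\bigoplus_x r_x\simeq\bigoplus_x(q\cdot r_x)$, and $\bigoplus_{x\sim\mu}([f(x)]\cdot r_x)\simeq[\mathbb E_\mu f]\cdot\bigoplus_{x\sim\mu}r_x$.*
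4. *$u^*$ preserves composition and mixtures, and $\exists_u$ preserves mixtures. Also $\exists_ur'\succeq r$ if and only if $r'\succeq u^*r$, and $\exists_u(r'\cdot u^*r)\simeq(\exists_ur')\cdot r$.*

*Proof.* Reflexivity uses the diagonal coupling. Transitivity uses the coupling $\sum_{\omega'}\gamma(\omega,\omega')\gamma'(\omega',\omega'')/p'(\omega')$. For monotonicity, take the product of the given couplings, their mixture, or the same coupling, respectively. The unit is least because $\mathsf{True}$ is the top element.

Each equivalence is witnessed by a measure-preserving map of outcomes that relates equivalent predicates. This map is the evident bijection, except in the last law of (2), where it is $(x,\omega)\mapsto(m(x),\omega)$. The budgets agree because nonnegative sums can be rearranged. The adjunction in (4) holds outcome by outcome. ∎

### 3.3 Steps

A *modality* is a monotone map $T:\mathrm{Pred}(S')\to\mathrm{Pred}(S)$. It is *local along* $\pi:S'\to S$ if $F*T\Phi\vdash T(\pi^*F*\Phi)$ for all $F$ and $\Phi$.

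A *bet* on $r$ is a function $g:\Omega\to[0,\infty]$. It determines the host predicate

$$[\![r,g]\!]=\exists\omega.\ \alpha_\omega*\mathsf{cr}\,g(\omega).$$

**Definition 3.4.** Let $r$ be a resource over $S$ and $r'$ a resource over $S'$. We write $r\to_Tr'$ if there is a *charge* $\sigma\in[0,\infty]$ with $a\ge a'+\sigma$ and the following property. For every bet $f$ on $r'$ and every $\delta>0$, there is a bet $g$ on $r$ such that

$$\mathbb E_pg\le\mathbb E_{p'}f+\sigma+\delta\qquad\text{and}\qquad[\![r,g]\!]\vdash T[\![r',f]\!].$$

**Lemma 3.5.**

1. *If $r\succeq r'$, then $r\to_{\mathrm{id}}r'$.*
2. *If $r\to_Tr'$ and $r'\to_{T'}r''$, then $r\to_{T\circ T'}r''$.*
3. *If $R*T\Phi\vdash T'\Phi$ for all $\Phi$, and $r\to_Tr'$, then $\langle R\rangle\cdot r\to_{T'}r'$.*
4. *If $r_x\to_Tr'_x$ for all $x\in\operatorname{supp}\mu$, then $\bigoplus_{x\sim\mu}r_x\to_T\bigoplus_{x\sim\mu}r'_x$.*
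5. *If $T$ is local along $\pi$ and $r\to_Tr'$, then $q\cdot r\to_T\pi^*q\cdot r'$.*

*Proof.* (1) Let $\gamma$ witness $r\succeq r'$, and take $\sigma=0$. Given $f$, put

$$g(\omega)=\sum_{\omega'}\gamma(\omega,\omega')f(\omega')/p(\omega),$$

so that $\mathbb E_pg=\mathbb E_{p'}f$. An average cannot be smaller than all the values averaged. Hence each $\omega$ has some $\omega'$ with $\gamma(\omega,\omega')>0$ and $f(\omega')\le g(\omega)$. For this $\omega'$ we have $\alpha_\omega*\mathsf{cr}\,g(\omega)\vdash\alpha'_{\omega'}*\mathsf{cr}\,f(\omega')$.

(2) Add the charges. Pull $f$ back along the second step and then along the first, each time with slack $\delta/2$. Monotonicity of $T$ composes the two entailments.

(3) Use the same charge and bet, since $[\![\langle R\rangle\cdot r,g]\!]\dashv\vdash R*[\![r,g]\!]$.

(4) Take $\sigma=\sum_x\mu(x)\sigma_x$. Given $f$ and $\delta$, pull back each $f_x=f(x,\cdot)$ to $g_x$ with slack $\delta$, and put $g(x,\cdot)=g_x$. Averaging over $x$ gives the bound on the mean. By monotonicity of $T$,

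$$\exists x.\,[\![r_x,g_x]\!]\ \vdash\ \exists x.\,T[\![r'_x,f_x]\!]\ \vdash\ T\big(\exists x.\,[\![r'_x,f_x]\!]\big).$$

(5) Keep the charge. Let $q$ have outcomes $\theta$ and predicates $\beta_\theta$. Pull back each $f_\theta=f(\theta,\cdot)$ to $g_\theta$ with slack $\delta$, and put $g(\theta,\cdot)=g_\theta$. Averaging over $\theta$ gives the bound on the mean. By locality and monotonicity,

$$\exists\theta.\,\beta_\theta*[\![r,g_\theta]\!]\ \vdash\ \exists\theta.\,\beta_\theta*T[\![r',f_\theta]\!]\ \vdash\ T\big(\exists\theta.\,\pi^*\beta_\theta*[\![r',f_\theta]\!]\big).\qquad∎$$

By (1) and (2), a step survives strengthening its source or weakening its target. We use this without comment.

## 4 Language and Semantics

### 4.1 Hosts

Freesia is parametric in a language with expressions $e$, values $v$ and evaluation contexts $K$.

**Definition 4.1.** A *host* is a credit logic with monotone operators $\mathsf{upd}$ and $\mathsf{wp}\,e$ satisfying

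$$\begin{gathered}
F*\mathsf{upd}\,R\vdash\mathsf{upd}(F*R),\qquad F*\mathsf{wp}\,e\,\{\Phi\}\vdash\mathsf{wp}\,e\,\{F*\Phi\},\\
R\vdash\mathsf{upd}\,R,\qquad\mathsf{upd}\,\mathsf{upd}\,R\vdash\mathsf{upd}\,R,\qquad \mathsf{upd}\,\mathsf{wp}\,e\,\{\mathsf{upd}\,\Phi\}\vdash\mathsf{wp}\,e\,\{\Phi\},\\
\mathsf{upd}\,\Phi(v)\vdash\mathsf{wp}\,v\,\{\Phi\},\qquad\mathsf{wp}\,e\,\{v.\,\mathsf{wp}\,K[v]\,\{\Phi\}\}\vdash\mathsf{wp}\,K[e]\,\{\Phi\}.
\end{gathered}$$

It is an *error host* if $\mathsf{cr}\,1\vdash\mathsf{False}$.

Let $\mathrm{Out}(e)$ be the set of subdistributions of values that $e$ can produce, over all initial states, schedulers and allocators. An error host is *adequate* if

$$\mathsf{cr}\,\varepsilon\vdash\mathsf{wp}\,e\,\{v.\,v\in W\}$$

implies $d(\mathrm{Val}\setminus W)\le\varepsilon$ for every $d\in\mathrm{Out}(e)$. It is *total* if the same premise implies $d(W)\ge1-\varepsilon$.

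The laws above are the standard Iris laws, so published logics supply several instances.

- Eris [1] is an adequate error host, and its total-correctness variant is total.
- Coneris [16] is an adequate error host for concurrent higher-order programs under all schedulers.
- Tachis [11] is a host whose credits bound expected cost.

In each case we set $\mathsf{cr}\,\infty=\mathsf{False}$. Their adequacy theorems quantify over the ghost names of the state interpretation. We therefore take a host proposition to be a family indexed by those names, ordered pointwise.

### 4.2 A Concrete Host

We now give an instance that depends on none of these logics. Take the language of [18], with recursive higher-order functions, higher-order references and Bernoulli sampling.

A configuration $(e,h)$, with $h$ a finite heap and $e$ not a value, has a set of *moves*. Each move is a finitely supported distribution of configurations. A stuck configuration has no move, an allocation has one for each fresh location, and every other configuration has one. The moves of $K[e]$ are those of $e$, placed in $K$.

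An *allocator* chooses moves at random, depending on the whole history. A run either ends in a pair $(v,h')$ or *fails*, by getting stuck or diverging. For $G:\mathrm{Val}\times\mathrm{Heap}\to[0,1]$, let $\mathrm{risk}(e,h,G)$ be the supremum over allocators of the expected value of $G$, where failure counts as $1$. Splitting a run at the moment when $e$ becomes a value gives

$$\mathrm{risk}(K[e],h,G)\le\mathrm{risk}\big(e,h,(v,h')\mapsto\mathrm{risk}(K[v],h',G)\big).\tag{1}$$

Let $\mathbb L_0$ consist of the functions $R:\mathrm{Heap}\to[0,1]$ that do not increase when the heap is extended. Read $R(h)$ as the credit needed for $R$ to hold of $h$. Put $R\vdash R'$ if $R\ge R'$ pointwise. Thus $\exists$ is infimum, $\forall$ is supremum, $\mathsf{True}=0$ and $\mathsf{False}=1$. Define

$$\begin{aligned}
(R*R')(h)&=\min\Big(1,\ \min_{h=h_1\uplus h_2}R(h_1)+R'(h_2)\Big),\qquad \mathsf{cr}\,a=\min(a,1),\\
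\mathsf{wp}\,e\,\{\Phi\}(h)&=\sup_{k\text{ disjoint from }h}\mathrm{risk}(e,h\uplus k,\Phi^k).
\end{aligned}$$

Here $\Phi^k(v,h')$ is $\Phi(v)(h'\setminus k)$ if $k\subseteq h'$, and $1$ otherwise. The update is the identity. The predicate $\ell\mapsto v$ is $0$ when $h(\ell)=v$, and $1$ otherwise.

**Proposition 4.2.** *$\mathbb L_0$ is a total error host. It satisfies (sample-exp) and the usual rules for pure steps, allocation, loads and stores.*

*Proof.* Truncated addition is associative and commutative, and it commutes with infima, as does $\max$. This gives (H1) and (H2).

For $h=h_1\uplus h_2$ and $k$ disjoint from $h$, we have $(F*\Phi)^k\le F(h_1)+\Phi^{h_1\uplus k}$. Taking risks gives

$$\mathsf{wp}\,e\,\{F*\Phi\}(h)\le F(h_1)+\mathsf{wp}\,e\,\{\Phi\}(h_2).$$

This is the frame law. With $F=\mathsf{True}$, it also shows that $\mathsf{wp}\,e\,\{\Phi\}\in\mathbb L_0$.

The bind law follows from (1), because $\mathrm{risk}(K[v],h',\Phi^k)\le\mathsf{wp}\,K[v]\,\{\Phi\}(h'\setminus k)$ when $k\subseteq h'$. Monotonicity and the laws for values and updates are immediate.

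A pure step preserves risk. An allocation adds a cell outside $h\uplus k$. A load or store of an owned cell leaves $k$ intact. For a sample, the risk of $\mathsf{cr}\,f(v)$ is $\mathbb E\min(f,1)\le\min(\mathbb Ef,1)$. These facts give the rules for primitives.

For totality, evaluate the premise at the empty heap and let $k$ be the initial heap. ∎

## 5 The Freesia Logic

Fix a host.

### 5.1 Propositions and Connectives

An *assertion* over $S$ is an upward-closed set of resources, and $P\Vdash Q$ means $P\subseteq Q$. Conjunction, disjunction and quantifiers over deterministic values are intersections and unions. A *pure* assertion is either the set of all resources or $\bot=\emptyset$. Writing ${\uparrow}$ for upward closure, define

$$\begin{aligned}
P*Q&={\uparrow}\{r\cdot q: r\in P,\ q\in Q\}, & \lceil R\rceil&={\uparrow}\langle R\rangle,\\
P\mathrel{-\!\!*}Q&=\{r:\forall q\in P.\ r\cdot q\in Q\}, & \mathsf{bud}\,a&={\uparrow}[a],\\
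P\Rightarrow Q&=\{r:\forall q\succeq r.\ q\in P\text{ implies }q\in Q\}, & \Box P&={\uparrow}\{\langle R\rangle\in P:R\text{ persistent}\},\\
\mathsf C_{x\sim\mu}P_x&={\uparrow}\{\textstyle\bigoplus_{x\sim\mu}r_x:\ r_x\in P_x\}, & X\sim\mu&=\mathsf C_{x\sim\mu}\lceil X=x\rceil.
\end{aligned}$$

A *random variable* $X$ is a function on $S$. We abbreviate $\lceil L\mapsto V\rceil$ to $L\mapsto V$.

Substitution along $u:S'\to S$ has two descriptions, which agree by Lemma 3.3(4):

$$u^*P={\uparrow}\{u^*r:r\in P\}=\{r':\exists_ur'\in P\}.\tag{2}$$

For $P$ over $S\times A$, with projection $\pi$ to $S$, the quantifiers over a random variable are

$$\exists V.P={\uparrow}\{\exists_\pi r:r\in P\},\qquad\forall V.P=\{r:\pi^*r\in P\}.$$

Capital letters signal these quantifiers. We leave weakening by $\pi^*$ implicit.

An assertion is *precise* if it equals ${\uparrow}r$ for a single resource $r$. Equivalently, it has the form $\mathsf{bud}\,a*\mathsf C_{x\sim\mu}\lceil R_x\rceil$. Precise assertions are closed under $*$, $\mathsf C$, substitution and $\exists V$.

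**Theorem 5.1.** *Assertions form an affine logic of bunched implications with a persistence modality. Substitution commutes with all connectives, and the random quantifiers are adjoint to weakening. The rules below hold, where $\mathsf C$ abbreviates $\mathsf C_{x\sim\mu}$.*

$$\begin{array}{ll}
\text{c-mono}&\mathsf CP_x\Vdash\mathsf CQ_x\ \text{ if }P_x\Vdash Q_x\text{ on }\operatorname{supp}\mu\\
\text{c-false}&\mathsf CP_x=\bot\ \text{ if }P_x=\bot\text{ for some }x\in\operatorname{supp}\mu\\
\text{c-dirac}&\mathsf C_{x\sim\mathrm{dirac}(y)}P_x=P_y\\
\text{c-fuse}&\mathsf C\,\mathsf C_{y\sim\kappa(x)}P_{xy}=\mathsf C_{(x,y)\sim\mu\ltimes\kappa}P_{xy}\\
\text{c-map}&\mathsf C_{y\sim m_*\mu}P_y\Vdash\mathsf CP_{m(x)},\ \text{ with equality for precise }P_y\\
\text{c-frame}&P*\mathsf CQ_x\Vdash\mathsf C(P*Q_x)\\
\text{c-convex}&\mathsf C(P*Q_x)\Vdash P*\mathsf CQ_x\ \text{ for precise or pure }P\\
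\text{c-forall}&\mathsf C\,\forall z.P_{xz}\Vdash\forall z.\,\mathsf CP_{xz}\ \text{ for either kind of quantifier}\\
\text{c-skolem}&\mathsf C\,\exists z.P_{xz}=\exists f.\,\mathsf CP_{x,f(x)}\\
\text{c-exists-rv}&\mathsf C\,\exists V.P_x=\exists V.\,\mathsf CP_x\\
\text{c-rv}&\mathsf CP_x\Vdash\exists X.\,\mathsf C(\lceil X=x\rceil*P_x)\\
\text{c-bind}&\mathsf C(X\sim\kappa(x))=X\sim\mathrm{bind}(\mu,\kappa)\\
\text{c-budget}&\mathsf C(\mathsf{bud}\,f(x)*P_x)=\mathsf{bud}(\mathbb E_\mu f)*\mathsf CP_x
\end{array}$$

*Moreover, $\mathsf{bud}\,0=\mathsf{True}$ and $\mathsf{bud}(a+b)=\mathsf{bud}\,a*\mathsf{bud}\,b$. The embedding $\lceil\cdot\rceil$ is monotone, preserves $*$ and persistence, and turns host existentials into random existentials.*

*Proof.* The upward-closed sets of a preordered commutative monoid with least unit form an affine BI algebra. The quantifier adjunctions follow from (2).

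*Substitution.* The first form in (2) shows that $u^*$ commutes with $*$, $\mathsf C$, $\lceil\cdot\rceil$ and $\mathsf{bud}$. The second shows that it commutes with unions and intersections. For the wand, use $\exists_u(r'\cdot u^*q)\simeq(\exists_ur')\cdot q$.

For the random quantifiers, let $\pi'$ project $S'\times A$ to $S'$. The identities $u^*\exists_\pi=\exists_{\pi'}(u\times\mathrm{id})^*$ and $\pi^*\exists_u=\exists_{u\times\mathrm{id}}\pi'^*$ hold outcome by outcome. For $\Box$, both $u^*$ and $\exists_u$ preserve persistent predicates.

For implication, it suffices to show that every $q\succeq\exists_ur'$ is equivalent to $\exists_uq'$ for some $q'\succeq r'$. Let $\gamma$ be the witnessing coupling, and let $\beta$ and $\alpha'$ be the predicates of $q$ and $r'$. Give $q'$ the distribution $\gamma$, the predicates $u^*\beta_\omega\wedge\alpha'_{\omega'}$ and the budget of $q$. This works because $\exists_u(u^*\beta_\omega\wedge\alpha'_{\omega'})\dashv\vdash\beta_\omega\wedge\exists_u\alpha'_{\omega'}\dashv\vdash\beta_\omega$ on the support of $\gamma$.

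*Persistence.* Clearly $\Box$ is monotone and $\Box\Box P=\Box P\Vdash P$. It commutes with quantifiers by the closure conditions in (H3). If $r\succeq\langle R\rangle$ with $R$ persistent, then $r\succeq\langle R\rangle\cdot r$. Hence $\Box P\wedge Q\Vdash P*Q$.

*Rules.* The rules c-mono, c-false, c-forall and c-skolem follow from the definition of $\mathsf C$, using choice for c-skolem. Lemma 3.3(2) gives c-dirac, c-fuse and c-map. Together these give c-bind.

Lemma 3.3(3) gives c-frame and c-budget. It also gives c-convex, because a precise $P$ has the same generator in every branch. The pure case is trivial.

The rule c-exists-rv holds because $\exists_\pi$ preserves mixtures. For c-rv, combine this with $\exists_\pi(\langle X=x\rangle\cdot\pi^*r_x)\simeq r_x$. The final claims are immediate from the definitions. ∎

The remaining assertion rules in Figure 1 of [18] follow. The rule c-intro is our definition of $X\sim\mu$, and the rule for Dirac distributions is c-dirac. Rewriting with $\lceil X=Y\rceil$ uses c-frame and a host entailment. Points-to and distribution assertions are precise, hence strongly convex. Since c-frame is unrestricted, the frameable modality of [18] can be taken to be the identity.

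We will also use two consequences:

$$X\sim\mu*Y\sim\nu=(X,Y)\sim\mu\otimes\nu,\qquad X\sim\mu\Vdash m(X)\sim m_*\mu.\tag{3}$$

### 5.2 The Weakest Precondition Modality

Every modality $T$ of the host has a lifting

$$\widehat TP=\{r:\ r\to_Tq\text{ for some }q\in P\}.$$

**Theorem 5.2 (Lifting).** *Each $\widehat T$ is monotone, and the following hold.*

- **comp.** $u^*P\Vdash\widehat{u^*}P$ *and* $\widehat T\,\widehat{T'}P\Vdash\widehat{T\circ T'}P$.
- **law.** *If $R*T\Phi\vdash T'\Phi$ for all $\Phi$, then $\lceil R\rceil*\widehat TP\Vdash\widehat{T'}P$.*
- **c-swap.** $\mathsf C_{x\sim\mu}\widehat TP_x\Vdash\widehat T\,\mathsf C_{x\sim\mu}P_x$.
- **frame.** *If $T$ is local along $\pi$, then $P*\widehat TQ\Vdash\widehat T(\pi^*P*Q)$.*
- **subst.** *If $u^*\circ T=T'\circ w^*$, then $u^*\widehat TP=\widehat{T'}w^*P$.*
- **import.** *If $R*\mathsf{cr}(\mathbb E_\nu f)\vdash T(\exists y\in\operatorname{supp}\nu.\ \Phi_y*\mathsf{cr}\,f(y))$ for all $f$, then $\lceil R\rceil\Vdash\widehat T\,\mathsf C_{y\sim\nu}\lceil\Phi_y\rceil$. In particular, if $T$ is local and $R\vdash T\Phi$, then $\lceil R\rceil\Vdash\widehat T\lceil\Phi\rceil$.*

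*Proof.* Since $[\![u^*q,f]\!]=u^*[\![q,f]\!]$, we have $u^*q\to_{u^*}q$. The rest of comp, and law, c-swap and frame, are parts (2)–(5) of Lemma 3.5.

For subst, note that $[\![\exists_ur',g]\!]\dashv\vdash\exists_u[\![r',g]\!]$. Therefore $\exists_ur'\to_Tq$ is equivalent to $r'\to_{u^*\circ T}q$, and hence to $r'\to_{T'}w^*q$. Now apply (2).

For import, take charge $0$ and $g=\mathbb E_\nu f$. In the special case, locality carries $\mathsf{cr}\,f$ under $T$. ∎

For a random expression $E:S\to\mathrm{Expr}$, define $(T_E\Phi)(s)=\mathsf{wp}\,E(s)\,\{v.\,\Phi(s,v)\}$. This modality is local along $S\times\mathrm{Val}\to S$. Put

$$\mathsf{WP}\,E\,\{V.\,Q\}=\widehat{T_E}\,Q,\qquad\mathsf{Upd}\,P=\widehat{\mathsf{upd}}\,P.$$

Both commute with substitution, by subst.

**Corollary 5.3.** *$\mathsf{Upd}$ and $\mathsf{WP}$ commute with conditioning and satisfy every law of Definition 4.1, for random values and random evaluation contexts. If the host has (sample-exp) and the usual rules for pure steps and the heap, then all the weakest-precondition rules in Figure 2 of [18] hold.*

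*Proof.* Commutation is c-swap, and the two frame laws are frame.

Each other law of Definition 4.1 says that a composite of modalities and substitutions entails a single modality, so it lifts by comp and law. For bind, the host law is $T_E\circ T_{K[V]}\circ w^*\vdash T_{K[E]}$, where $w$ forgets the intermediate value. For values, it is $\mathsf{upd}\circ w^*\vdash T_V$ with $w(s)=(s,V(s))$.

The rule wp-mono follows by framing the wand into the postcondition and absorbing the update. The rules wp-pure and wp-as-eq are instances of law, with $R$ equal to $\mathsf{True}$ and to $E_1=E_2$, respectively.

The heap rules are instances of import. The host's existential over the fresh location becomes a random existential. Finally, importing (sample-exp) gives $\mathsf{True}\Vdash\mathsf{WP}\,e\,\{V.\,V\sim\nu\}$. ∎

Theorem 5.2 also applies to Iris's mask-changing updates and its later modality, which are local. The rule for opening an invariant around an atomic step is an entailment between composites of modalities, so it lifts in the same way.

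### 5.3 Spending the Budget

Call an assertion *plain* if it contains $\langle\mathsf{False}\rangle$ and is closed under resetting the budget to $0$. Every $\lceil R\rceil$ is plain. Plainness is preserved by $*$, $\mathsf C$, $\exists V$, intersections and nonempty unions. Indeed, resetting budgets is monotone and commutes with the operations on resources, and $\langle\mathsf{False}\rangle$ lies above every resource of budget $0$.

**Theorem 5.4.** *The following hold over every host.*

- **pay.** $\mathsf{bud}\,a\Vdash\mathsf{Upd}\lceil\mathsf{cr}\,a\rceil$.
- **limit.** *If $Q$ is precise and $P*\mathsf{bud}\,\delta\Vdash\widehat TQ$ for all $\delta>0$, then $P\Vdash\widehat TQ$.*

*Over an error host, the following also hold for plain $Q$ and $P_x$.*

- **fail.** $\mathsf{bud}\,1\Vdash\mathsf{WP}\,E\,\{Q\}$.
- **reweight.** $\mathsf{bud}\,\mathrm{TV}(\mu,\nu)*\mathsf C_{x\sim\mu}P_x\Vdash\mathsf{Upd}\,\mathsf C_{x\sim\nu}P_x$.

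*Proof.* For pay, take charge $a$ and $g=f+a$.

For limit, let $Q={\uparrow}q$ and $r\in P$, with budgets $b$ and $a$ respectively. If $a=\infty$, take $\sigma=\infty$ and $g=\infty$. Otherwise, the step $r\cdot[\delta]\to_Tq$ has a charge $\sigma_\delta$ with $b+\sigma_\delta\le a+\delta$. Since $\delta$ is arbitrary, $b\le a$. Take $\sigma=a-b$. Pulling a bet back along the step for $\delta/2$, with slack $\delta/2$, gives the required bet on $r$.

For fail, pay yields $\lceil\mathsf{False}\rceil$. Import $\mathsf{False}\vdash T_E\,\mathsf{False}$, and use $\lceil\mathsf{False}\rceil\Vdash Q$.

For reweight, let $t=\mathrm{TV}(\mu,\nu)$, and take $r_x\in P_x$ for $x\in\operatorname{supp}\mu$. By plainness we may reset their budgets to $0$, and put $r_x=\langle\mathsf{False}\rangle$ on $\operatorname{supp}\nu\setminus\operatorname{supp}\mu$. It suffices to show

$$[t]\cdot\bigoplus_{x\sim\mu}r_x\ \to_{\mathrm{id}}\ \bigoplus_{x\sim\nu}r_x.$$

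Use charge $t$. Given $f$, let $g(x,\omega)=\min(f(x,\omega),1)$ for $x\in\operatorname{supp}\nu$, and let $g(x,\omega)=1$ otherwise. The function $G(x)=\mathbb E_{p_x}g(x,\cdot)$ takes values in $[0,1]$, so

$$\mathbb E_\mu G\le\mathbb E_\nu G+t\le\mathbb Ef+t.$$

Each disjunct of the source predicate either contains $\mathsf{cr}\,1$, and so is false, or is a disjunct of the target predicate. ∎

Together with (3), reweight gives a rule for *approximate independence*:

$$(X,Y)\sim\mu\ *\ \mathsf{bud}\,\mathrm{TV}(\mu,\nu_1\otimes\nu_2)\ \Vdash\ \mathsf{Upd}(X\sim\nu_1*Y\sim\nu_2).\tag{indep}$$

After this update, every specification that requires exact independence applies unchanged. By c-swap and c-budget, the rule can also be used under conditioning, where its price is the average of the prices in the branches.

### 5.4 Duality

For $Q=\mathsf C_{y\sim\nu}\lceil\Phi_y\rceil$ and a bet $f$ on $\operatorname{supp}\nu$, write $\Phi[f]$ for the host predicate $\exists y\in\operatorname{supp}\nu.\ \Phi_y*\mathsf{cr}\,f(y)$.

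**Theorem 5.5 (Duality).**

1. *The triple $\mathsf{bud}\,a*\mathsf C_{x\sim\mu}\lceil R_x\rceil\Vdash\mathsf{WP}\,E\,\{Q\}$ holds if and only if, for every $f$ and $\delta>0$, there is a $g$ with $\mathbb E_\mu g\le\mathbb E_\nu f+a+\delta$ and*
$$R_x*\mathsf{cr}\,g(x)\vdash T_E\,\Phi[f]\qquad\text{for all }x\in\operatorname{supp}\mu.$$
2. **(bet)** *For every assertion $P$, we have $P\Vdash\mathsf{WP}\,E\,\{Q\}$ if and only if $P*\mathsf{bud}(\mathbb E_\nu f)\Vdash\mathsf{WP}\,E\,\{\lceil\Phi[f]\rceil\}$ for all $f$.*
3. **(Conservativity)** *$\mathsf{bud}\,a*\lceil R\rceil\Vdash\mathsf{WP}\,E\,\{\lceil\Phi\rceil\}$ holds if and only if $R*\mathsf{cr}(a+\delta)\vdash T_E\Phi$ for all $\delta>0$.*
4. **(Relative completeness)** *Every valid triple of the form in (1) is derivable from host triples using bet and the rules of Sections 5.1–5.3.*

*Proof.* (1) Both assertions are precise, so the triple says that one generator steps to the other. The target has budget $0$, so we may take the charge to be $a$. Unfolding Definition 3.4 gives the statement.

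(2) For the forward direction, frame $\mathsf{bud}(\mathbb E_\nu f)$ into the postcondition. Then c-budget, pay, c-swap and c-convex give

$$\mathsf{bud}(\mathbb E_\nu f)*Q\ \Vdash\ \mathsf{Upd}\,\mathsf C_{y\sim\nu}\lceil\Phi_y*\mathsf{cr}\,f(y)\rceil\ \Vdash\ \mathsf{Upd}\lceil\Phi[f]\rceil.$$

Conversely, let $r\in P$ have budget $a$. For each $f$ we have $r\cdot[\mathbb E_\nu f]\to_{T_E}\langle\Phi[f]\rangle$. Pulling back the zero bet gives a $g$ with $\mathbb Eg\le a+\mathbb E_\nu f+\delta$ and $[\![r,g]\!]\vdash T_E\Phi[f]$. Thus $r$ steps to the generator of $Q$ with charge $a$.

(3) Apply (1) with Dirac distributions. For the forward direction take $f=0$. For the converse take $g=f+a+\delta$, and frame $\mathsf{cr}\,f$ in the host.

(4) By bet and limit, it suffices to derive, for all $f$ and $\delta>0$,

$$\mathsf{bud}(a+\mathbb E_\nu f+\delta)*\mathsf C_{x\sim\mu}\lceil R_x\rceil\Vdash\mathsf{WP}\,E\,\{\lceil\Phi[f]\rceil\}.$$

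Take $g$ from (1), and weaken the budget to $\mathbb E_\mu g$. By c-budget, pay and c-swap, the precondition updates to $\mathsf C_{x\sim\mu}\lceil R_x*\mathsf{cr}\,g(x)\rceil$. Import the host triple from (1) in each branch, and finish with c-swap and c-convex. ∎

Postconditions with a budget add nothing new. For finite $a$, a step that leaves budget $b$ exists exactly when $b\le a$ and the step from budget $a-b$ to budget $0$ exists.

The simplest case of (1) reads

$$\mathsf{True}\Vdash\mathsf{WP}\,e\,\{V.\,V\sim\nu\}\iff\forall f,\delta>0.\ \ \mathsf{cr}(\mathbb E_\nu f+\delta)\vdash\mathsf{wp}\,e\,\{v.\ v\in\operatorname{supp}\nu*\mathsf{cr}\,f(v)\}.$$

The left side is the sampling axiom of a DPL, and the right side is that of an LPL.

### 5.5 Adequacy and Exactness

**Theorem 5.6 (Adequacy).** *Let the host be adequate. Let $e$ be closed, let $o:\mathrm{Val}\to A$, and let $\mathcal N$ be a set of distributions on $A$. Suppose that*

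$$\mathsf{bud}\,\varepsilon\Vdash\mathsf{WP}\,e\,\{V.\ \exists\nu\in\mathcal N.\ o(V)\sim\nu\}.$$

*Then a single $\nu\in\mathcal N$ satisfies $d(o^{-1}U)\le\nu(U)+\varepsilon$ for all $d\in\mathrm{Out}(e)$ and $U\subseteq A$. If the host is total, then also $d(o^{-1}U)\ge\nu(U)-\varepsilon$.*

*Proof.* The resource $[\varepsilon]$ steps into the union over $\mathcal N$, and hence into one of its members. Fix that $\nu$, and apply Theorem 5.5(1) to the indicator of $U$. Since $\mathsf{cr}\,1\vdash\mathsf{False}$, we obtain

$$\mathsf{cr}(\nu(U)+\varepsilon+\delta)\vdash\mathsf{wp}\,e\,\{v.\ o(v)\notin U\}.$$

Apply adequacy of the host and let $\delta\to0$. For the lower bound, apply totality to the same entailment for the complement of $U$. ∎

Take $\mathcal N$ to be the product distributions, or the conditionally independent ones. By (3), c-skolem and c-fuse, the theorem then shows that $*$ and $\mathsf C$ have their intended meanings. For a total host and $\varepsilon=0$, it gives almost-sure termination and the exact output distribution. In every case, $\nu$ does not depend on the scheduler or allocator.

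Over $\mathbb L_0$ there is a converse. Call a predicate *crisp* if it takes values in $\{0,1\}$, and write $h\models R$ for $R(h)=0$. Crisp predicates are the ordinary assertions of affine separation logic.

Fix crisp families $R_x$ and $\Phi_y$, a random expression $E$ and a distribution $\mu$. An *experiment* proceeds as follows.

1. It draws $x\sim\mu$.
2. From a distribution depending on $x$, it draws a scenario $s$, a heap $h\models R_x(s)$, and a frame $k$ disjoint from $h$.
3. It runs $E(s)$ on $h\uplus k$, under an allocator that may depend on all these choices.

Its result $z$ is either failure or a tuple $(s,k,v,h')$. The result *meets* $y$ if it is such a tuple, $k\subseteq h'$, and $h'\setminus k\models\Phi_y(s,v)$.

**Theorem 5.7 (Exactness).** *Suppose that each $R_x$ holds of some heap in some scenario. Over $\mathbb L_0$, the triple*

$$\mathsf{bud}\,\varepsilon*\mathsf C_{x\sim\mu}\lceil R_x\rceil\Vdash\mathsf{WP}\,E\,\{\mathsf C_{y\sim\nu}\lceil\Phi_y\rceil\}$$

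*holds if and only if the result $z$ of every experiment can be coupled with $y\sim\nu$ so that $z$ meets $y$ with probability at least $1-\varepsilon$.*

*Proof.* For a bet $f$, put

$$G_f(z)=\min\big(1,\ \inf\{f(y):y\in\operatorname{supp}\nu,\ z\text{ meets }y\}\big).$$

By the definitions in Section 4.2, $(T_E\Phi[f])(s)(h)$ is the supremum of $\mathbb E\,G_f(z)$ over frames and allocators. So the least $g(x)$ satisfying $R_x*\mathsf{cr}\,g(x)\vdash T_E\Phi[f]$ is the supremum of $\mathbb E\,G_f(z)$ over all choices available to an experiment after drawing $x$.

These choices can be made separately for each $x$, each within any given distance of its supremum. Hence $\mathbb E_\mu g$ is the supremum of $\mathbb E\,G_f(z)$ over experiments. By Theorem 5.5(1), the triple is equivalent to

$$\mathbb E\,G_f(z)\le\mathbb E_\nu f+\varepsilon\quad\text{for every experiment and every }f.\tag{4}$$

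Suppose the couplings exist. We have $G_f(z)\le f(y)$ when $z$ meets $y$, and $G_f(z)\le1$ always. This gives (4).

Conversely, assume (4) and fix an experiment. Its result has a countably supported law. For a set $W$ of results, let $U$ be the set of those $y$ met by some member of $W$, and let $f$ be the indicator of $U$. Then $G_f=1$ on $W$, so $\Pr[z\in W]\le\nu(U)+\varepsilon$. Strassen's theorem supplies the coupling. ∎

For example, suppose that $e$ terminates almost surely, leaves the initial heap intact, and returns a pair with the same law $d$ in every experiment. Then

$$\mathsf{bud}\,\varepsilon\Vdash\mathsf{WP}\,e\,\{(X,Y).\ \exists\nu_1,\nu_2.\ X\sim\nu_1*Y\sim\nu_2\}$$

holds exactly when $d$ is within total variation distance $\varepsilon$ of a product distribution.

### 5.6 Relational Reasoning

To relate two programs, take pairs $(r_1,r_2)$ as resources, with the order and all operations defined componentwise. Each random variable belongs to one side.

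Let $P^{(i)}$ assert $P$ of component $i$. Let $\mathsf{WP}^{(i)}$ step component $i$ and leave the other unchanged. Lemma 3.3 holds componentwise, and Lemma 3.5 applies to the stepped component. So the proofs of the conditioning rules, frame and c-swap carry over. Every unary triple holds on either side.

Following Bluebell [2], define the lifting of a relation $M$ by

$$X\approx_MY\ =\ \exists\gamma\text{ supported in }M.\ \ \mathsf C_{(x,y)\sim\gamma}\big(\lceil X=x\rceil^{(1)}*\lceil Y=y\rceil^{(2)}\big).$$

**Theorem 5.8.** *If $\mu_1$ and $\mu_2$ have a coupling supported in $M$, then*

$$(X\sim\mu_1)^{(1)}*(Y\sim\mu_2)^{(2)}\Vdash X\approx_MY.$$

*Moreover, let the host be total, and suppose that closed $e_1$ and $e_2$ satisfy*

$$(\mathsf{bud}\,\varepsilon_1)^{(1)}*(\mathsf{bud}\,\varepsilon_2)^{(2)}\Vdash\mathsf{WP}^{(1)}e_1\,\{X.\ \mathsf{WP}^{(2)}e_2\,\{Y.\ X\approx_MY\}\}.$$

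*Then $d_1(U)\le d_2(M[U])+\varepsilon_1+\varepsilon_2$ for all $d_i\in\mathrm{Out}(e_i)$ and all $U$.*

*Proof.* Let $\gamma$ have marginals $\gamma_1$ and $\gamma_2$. By Lemma 3.3(2) in each component, the conditioning in the definition of $\approx_M$ equals $(X\sim\gamma_1)^{(1)}*(Y\sim\gamma_2)^{(2)}$. This proves the first claim.

For the second, unfold the two steps from $([\varepsilon_1],[\varepsilon_2])$. They give one $\gamma$ supported in $M$ such that $\mathsf{bud}\,\varepsilon_i\Vdash\mathsf{WP}\,e_i\,\{V.\,V\sim\gamma_i\}$ for both $i$. By Theorem 5.6,

$$d_1(U)\le\gamma_1(U)+\varepsilon_1\le\gamma_2(M[U])+\varepsilon_1\le d_2(M[U])+\varepsilon_1+\varepsilon_2.\qquad∎$$

A coupling can thus be chosen after both samples have been drawn. The two programs need not be aligned, and no presampling tapes [10] are required.

## 6 Illustrative Examples

### 6.1 Debiasing a Stateful Coin

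Let $c$ be a closure satisfying

$$\lceil I\rceil\Vdash\mathsf{WP}\ c()\ \{V.\ \lceil I\rceil*V\sim\mathrm{Ber}(p)\},\qquad 0<p<1.$$

The host predicate $I$ may involve heap cells, ghost state and invariants. Over Coneris, $c$ may be implemented concurrently. Consider von Neumann's procedure:

$$\mathsf{vn}\ c\ =\ \mathbf{let}\ x=c()\ \mathbf{in}\ \mathbf{let}\ y=c()\ \mathbf{in}\ \mathbf{if}\ x\ne y\ \mathbf{then}\ x\ \mathbf{else}\ \mathsf{vn}\ c.$$

Put $Q=\lceil I\rceil*V\sim\mathrm{Ber}(\frac12)$ and $q=p^2+(1-p)^2$. Over an error host, we prove by induction on $n$ that

$$\lceil I\rceil*\mathsf{bud}\,q^n\Vdash\mathsf{WP}\ \mathsf{vn}\,c\ \{V.\,Q\}.$$

The case $n=0$ is fail. For $n+1$, bind and frame take us past the two calls, leaving

$$\lceil I\rceil*X\sim\mathrm{Ber}(p)*Y\sim\mathrm{Ber}(p)*\mathsf{bud}\,q^{n+1}.$$

Condition on $(X,Y)$. Use c-budget to give $q^n$ to each branch with $x=y$, and nothing to the others. The branches with $x=y$ follow from the induction hypothesis, and the others return $x$. Now c-swap, c-convex and c-bind give $Q$, because

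$$p(1-p)\big(\mathrm{dirac}(0)+\mathrm{dirac}(1)\big)+q\,\mathrm{Ber}(\tfrac12)=\mathrm{Ber}(\tfrac12).$$

Since $q<1$, limit removes the budget. Over a total host, the loop therefore terminates almost surely and returns a fair bit. By frame, that bit is independent of every distribution the caller owns.

### 6.2 Encryption with a Weak Key

Let $K\sim\rho$ be a previously sampled secret whose values all have probability at most $2^{-n}$. Let $M\sim\mu$ be an independent $m$-bit message. The program draws $H$ uniformly from a finite universal family of hash functions with $m$-bit outputs. It returns $H$ and a fresh reference to $M\mathbin{\mathrm{xor}}H(K)$.

The leftover hash lemma [12] says that $(H,H(K))$ is within $\varepsilon=\frac12\,2^{(m-n)/2}$ of uniform. By (3) and (indep),

$$K\sim\rho*H\sim\mathrm{Unif}*\mathsf{bud}\,\varepsilon\ \Vdash\ \mathsf{Upd}\big(H\sim\mathrm{Unif}*H(K)\sim\mathrm{Unif}\big).$$

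The rest is the exact one-time-pad argument. By (3), $M\sim\mu*Z\sim\mathrm{Unif}$ entails $M\sim\mu*(M\mathbin{\mathrm{xor}}Z)\sim\mathrm{Unif}$. Allocation and frame then prove the postcondition

$$(H,L).\quad M\sim\mu\ *\ H\sim\mathrm{Unif}\ *\ \exists C.\ (L\mapsto C*C\sim\mathrm{Unif})$$

from the precondition $M\sim\mu*K\sim\rho*\mathsf{bud}\,\varepsilon$. The proof never revisits the code that produced $K$.

### 6.3 Expected Cost from Independence

Take Tachis with a cost model that charges only for $\mathsf{tick}$, so that $\mathsf{cr}\,n\vdash\mathsf{wp}\ \mathsf{tick}\,n\ \{\mathsf{True}\}$. Let $\mu$ and $\nu$ be distributions on $\mathbb N$ with finite means $a$ and $b$. Then

$$X\sim\mu*Y\sim\nu*\mathsf{bud}(ab)\ \Vdash\ \mathsf{WP}\ \mathsf{tick}(XY)\ \{X\sim\mu*Y\sim\nu\}.$$

To see this, condition on $(X,Y)$ and give budget $xy$ to the branch $(x,y)$. Then apply pay, import and c-swap. Conservativity turns a whole-program proof that uses this rule into a Tachis proof, and so into a bound on expected cost.

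## 7 Related and Future Work

**Distributional probabilistic logics.** Ellora [3] drew the distinction between assertion-based and expectation-based reasoning. PSL [5] introduced separation as independence, and Lilac [14] introduced the conditioning modality. Bluebell [2] developed its discrete laws and derived couplings from it. Our target rules, per-outcome ownership and triples over random expressions come from Amaryllis [18], which builds on indexed valuations [24]. Precise assertions appear in pcOL [26], which also handles concurrency over a fixed store.

These logics interpret assertions in purpose-built semantic models. Freesia derives them from a given logic of states. Dal Lago, Davoli and Kapron [8] interpret PSL's conjunction as computational independence. To our knowledge, no earlier logic combines independence and conditioning with credits.

**Lifting-based probabilistic logics.** Error credits, (sample-exp) and termination proofs by vanishing error are due to Eris [1]. The closest precursor of our steps is the work of Marionneau et al. [19], who specify a sampler by quantifying over expectation-preserving credit assignments; see also [21]. The premise of import is a specification of that kind. We extend the idea to distributions in preconditions and show that it generates a full assertion logic.

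Elton [17] allows credit to be spread over an earlier sample by extending the language with delayed sampling. It supports distributional invariants against unknown code, which we do not. Freesia leaves the language unchanged, and its conditioning can be undone to regain ownership.

**Generic constructions and duality.** We use the hyperdoctrine view of separation logic [6]. Fibered Separation Logic [15] gives a construction that adds cost credits to a logic. A separate construction there builds a probabilistic separation logic from a category with local independent products. Our construction starts from credits and produces independence.

Distributions over predicates go back to Dempster [9]. They are also related to the treatment of nondeterminism in outcome logics [7, 25]. Reading distributions through expectations or bets is classical [20, 22]. Barthe et al. [4] use transport duality to prove completeness of relational logics, in the same spirit as our rule bet.

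**Advanced language features.** Three extensions remain open for this construction. Continuous distributions would require measurable choices of bets in Lemma 3.5. Parallel composition would require two threads to settle a joint bet as they interleave. Storing distributional assertions in invariants would require the host to refer back to the layer built on top of it.
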